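\documentclass[aps,prl,onecolumn,floatfix,footinbib]{revtex4}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\def\tr{{\rm tr}\,}
\def\Tr{{\rm Tr}\,}
\def\rank{{\rm rank}\,}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\bx{{\bf x}}
\def\rd{{\rm d}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cG{{\mathcal G}}
\def\cV{{\mathcal V}}
\def\fh{{\mathfrak h}}
\def\TS{T_{\rm S}}
\def\ETF{E_{\rm TF}}
\def\EW{E_{\rm W}}
\def\eps{\varepsilon}
\newcommand{\step}[2]{\par\medskip\textbf{Step #1:} \underline{#2}.\par\nopagebreak}

\begin{document}

\title{$N$-representability by Slater determinants of asymptotically minimal kinetic energy\\ in non-collinear spin-polarized density functional theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
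The spin-polarized densities of $N$-electron mixed states were characterized by Gontier, who later showed that Slater determinants give the same set when $N\ge2$, with no control on their kinetic energy. In this letter, we prove that every such density comes from a Slater determinant whose kinetic energy exceeds the minimum over all mixed states by a factor at most $1+CN^{-1/7}(\ln N)^2$, with $C$ universal. As a consequence, the Kohn-Sham kinetic energy is bounded by the Thomas-Fermi energy, with a constant arbitrarily close to the semiclassical one, plus a gradient term whose coefficient does not depend on $N$. No assumption is made on the density beyond representability.
\end{abstract}
\maketitle

In density functional theory (DFT), the energy is minimized in two stages, first among the states with a given density and then among densities \cite{Levy1979,Lieb1983}. For magnetic systems, the density is a field $R$ of $2\times2$ Hermitian matrices \cite{Barth1972}. Gontier \cite{Gontier2013} proved that $R$ comes from an $N$-electron mixed state of finite kinetic energy if and only if it belongs to
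\[
\cC_N:=\Big\{R:\R^3\to\C^{2\times2},\quad R=R^*\ge0,\quad\int\tr R=N,\quad\sqrt R\in H^1(\R^3,\C^{2\times2})\Big\}.
\]
Mixed states make the theory convex, but the Kohn-Sham method works with a single Slater determinant. The purpose of this letter is to show that this restriction costs asymptotically nothing in kinetic energy, uniformly over $\cC_N$.

Let us fix some notation. For a matrix $A$, $|A|$ is the Hilbert-Schmidt norm and $\|A\|$ the operator norm. A \emph{frame} is a map $u\in H^1(\R^3,\C^{2\times n})$, whose $n$ columns are spin-orbitals. Its spin-polarized density, Gram matrix and kinetic energy are
\[
R_u:=uu^*,\qquad G_u:=\int u^*u,\qquad K(u):=\int|\nabla u|^2 .
\]
Slater determinants correspond to the frames with $n=N$ and $G_u=1$. The one-body density matrices of mixed states are the operators $0\le\gamma\le1$ of trace $N$ on $L^2(\R^3,\C^2)$ \cite{Coleman1963}, and we write $R_\gamma(\bx):=\gamma(\bx,\bx)$. The two quantities to be compared are
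\[
\TS(R):=\inf\{K(\phi),\ R_\phi=R,\ G_\phi=1_N\},\qquad T(R):=\inf\{\Tr(-\Delta\gamma),\ 0\le\gamma\le1,\ R_\gamma=R\}.
\]
The minimum over pure states lies between them. We also set $\rho:=\tr R$, $c_{\rm TF}:=\frac35(6\pi^2)^{2/3}$, and we introduce the Thomas-Fermi and von Weizs\"acker energies
\[
\ETF(R):=c_{\rm TF}\int\tr R^{5/3},\qquad \EW(R):=\int|\nabla\sqrt R|^2 .
\]
The theorem of \cite{Gontier2013} says that $T$ is finite on $\cC_N$. Our question is:

\medskip
\textit{How much larger than $T(R)$ can $\TS(R)$ be?}
\medskip

In the spinless case, $R={\rm diag}(\rho,0)$, the two functionals are known to differ for some densities \cite{Lieb1983}. The determinants of Harriman and Lieb \cite{Harriman1981,Lieb1983} give $\TS\le(4\pi)^2N^2\EW$, and other deformations of plane waves were studied in \cite{Zumbach1983,Bokanowski2003}. March and Young \cite{March1958} proposed an upper bound by the Thomas-Fermi and von Weizs\"acker energies, but their construction is one-dimensional. For \emph{mixed} states, a bound of this form with constants independent of $N$ was obtained by Lewin, Lieb and Seiringer \cite{Lewin2020}, and it was recently extended to non-collinear densities by Csirik \cite[Theorem 4.8]{Csirik2026}. To our knowledge, no such bound was available for determinants in three dimensions, even without spin. The difficulty is to control the phases that make the orbitals orthogonal \cite{Lewin2023}. With spin, Gontier \cite{Gontier2016} showed that $\TS$ is finite on $\cC_N$ for $N\ge2$, using the orthogonalization of Lazarev and Lieb \cite{Lazarev2013}, which provides no energy estimate.

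Our main result is the following.

\begin{theorem}
~\\
There is a universal constant $C$ such that the following holds for all $N\ge2$ and all $R\in\cC_N$.

\noindent 1) The field $R$ is the spin-polarized density of a Slater determinant, and
\begin{equation}\label{main}
T(R)\le\TS(R)\le\Big(1+C\,\frac{(\ln N)^2}{N^{1/7}}\Big)\,T(R).
\end{equation}

\noindent 2) In terms of the density alone, for all $0<\eta\le1$,
\begin{equation}\label{TFW}
\TS(R)\le(1+\eta)\,c_{\rm TF}\int\tr R^{5/3}+\frac C{\eta^4}\int|\nabla\sqrt R|^2 .
\end{equation}
\end{theorem}

Thus $\TS/T\to1$ uniformly on $\cC_N$. The spinless case is included, and minimizing over the fields with $\tr R=\rho$ gives \eqref{main} for the spin-summed density. The constant $c_{\rm TF}$ in \eqref{TFW} cannot be lowered, as is seen by taking $R={\rm diag}(N\rho_1,0)$ and $N\to\infty$ in the lower bound of \cite{Nam2018}. We do not claim that the exponents $1/7$ and $4$ are optimal, and we do not prove the March-Young inequality in its exact form, in which both coefficients equal one.

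The condition $N\ge2$ is necessary, since one orbital gives $\det R\equiv0$. In fact, contrary to the statement made for $N=1$ in \cite[Theorem 1]{Gontier2016}, even $\det R\equiv0$ is not sufficient, because of the usual monopole obstruction. Take $R=\rho\Pi$ with $\rho$ a Gaussian and $\Pi=\frac12(1+\sigma\cdot\bx/|\bx|)$, so that $R\in\cC_1$. An orbital representing $R$ would give, on almost every sphere centered at the origin, a map $z\in H^1(S^2,\C^2)$ with $zz^*=\Pi$. Then $\rd z^*\wedge\rd z=\tr(\Pi\,\rd\Pi\wedge\rd\Pi)$. The left-hand side has integral zero by density and Stokes' theorem, while the integral of the right-hand side has modulus $2\pi$.

Theorem 1 also applies to interacting electrons. Let $H_0:=-\frac12\sum_i\Delta_i+\sum_{i<j}|\bx_i-\bx_j|^{-1}$, and let $F^{\rm Slater}(R)$, $F^{\rm pure}(R)$ and $F^{\rm mixed}(R)$ be the infima of the expectation of $H_0$ over the three classes of states with density $R$. We write $E_{\rm H}(\rho):=\frac12\iint\rho(\bx)\rho(\bx')|\bx-\bx'|^{-1}$.

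\begin{corollary}
For all $N\ge2$ and $R\in\cC_N$,
\[
-C\int\rho^{4/3}\le F^{X}(R)-\tfrac12T(R)-E_{\rm H}(\rho)\le C\,\frac{(\ln N)^2}{N^{1/7}}\,T(R),\qquad X\in\{{\rm Slater},{\rm pure},{\rm mixed}\}.
\]
\end{corollary}

In the scaling of heavy atoms, $R=N^2R_1(N^{1/3}\cdot)$, the energy $T(R)$ is of order $N^{7/3}$ and $\int\rho^{4/3}$ is of order $N^{5/3}$. The three functionals therefore agree to leading order at exactly fixed density. This complements the $\Gamma$-convergence result of \cite{Gottschling2018}, in which the density may be perturbed.

\begin{proof}[Proof of Theorem 1]
~\\
\indent Step 1 collects known facts about $T$, and Step 2 treats bounded values of $N$. For large $N$, we start from a frame $u$ with many columns that describes an almost optimal mixed state, and we compress it to $N$ columns with a random matrix $W$ (Steps 5 and 6). The frame $uW$ is almost orthonormal and has almost the right density. Step 3 shows how to restore the density. Step 4 shows how to restore orthonormality when a certain operator has a spectral gap, and this gap is established in Step 7. Steps 8 and 9 assemble the pieces.

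The letters $c,C$ denote positive universal constants. We say that $R$ is \emph{nondegenerate} if it is bounded below by a positive continuous function times the identity. A frame $v$, seen as an operator from $\C^n$ to $L^2$, has norm $\|G_v\|^{1/2}$, so that
\begin{equation}\label{CS}
\Big|\int v^*w\Big|\le\|G_v\|^{1/2}\,\|w\|_{L^2}.
\end{equation}

\step{1}{Bounds for mixed states}
The Lieb-Thirring inequality \cite{Lieb1975} and the inequality $|\sqrt{uu^*}-\sqrt{vv^*}|\le\sqrt2\,|u-v|$ of \cite{Araki1981} give
\begin{equation}\label{lower}
\ETF(R)+\EW(R)\le C\,T(R).
\end{equation}
Note also that $|\nabla\sqrt\rho|\le|\nabla\sqrt R|$, since $\sqrt\rho=|\sqrt R|$. Conversely, for $0<\omega\le1$ and whatever the value of $\int\rho$,
\begin{equation}\label{upper}
T(R)\le(1+\omega)\ETF(R)+C\omega^{-2}\EW(R).
\end{equation}
This is a weak form of the bounds of \cite{Lewin2020,Csirik2026}, and we recall the argument. Take a real $\chi\in C_c^\infty(1,1+\omega)$ with $\int\chi^2=1$ and $\int\chi'^2\le C\omega^{-2}$. Set $\chi_t(\lambda):=\chi(t/\lambda)$, $\chi_t(0):=0$, and
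\[
\gamma:=\int_0^\infty\chi_t(R)\,{\bf 1}\big(-\Delta\le(6\pi^2t)^{2/3}\big)\,\chi_t(R)\,\frac{\rd t}t .
\]
Then $0\le\gamma\le\int\chi^2(y)\,\rd y/y\le1$ and $R_\gamma=\int\chi_t(R)^2\rd t=R$. Since the Fermi ball is symmetric,
\[
\Tr(-\Delta\gamma)=\int_{\R^3}\int_0^\infty\Big(c_{\rm TF}\,t^{2/3}\,\tr\chi_t(R)^2+|\nabla\chi_t(R)|^2\Big)\rd t\,\rd\bx .
\]
The first term is at most $(1+\omega)\ETF(R)$. The curve $s\mapsto\chi_t(s^2)\in L^2(\rd t)$ is $C/\omega$-Lipschitz. Expanding in eigenvectors, we get $\int|\chi_t(A^2)-\chi_t(A'^2)|^2\rd t\le C\omega^{-2}|A-A'|^2$ for all matrices $A,A'\ge0$. This bounds the second term and proves \eqref{upper}.

Applying the construction to $2R$ with $\omega=1$, dividing by two and using \eqref{lower}, we find $\gamma'$ such that
\begin{equation}\label{slack}
0\le\gamma'\le\tfrac12,\qquad R_{\gamma'}=R,\qquad\Tr(-\Delta\gamma')\le C\,T(R).
\end{equation}

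\step{2}{For each $N\ge2$, there is $C_N$ such that $\TS\le C_N\EW$ on $\cC_N$}
We look for $\phi=\sqrt R\,Q$, where $Q(\bx)\in\C^{2\times N}$ satisfies $QQ^*=1$. Then $R_\phi=R$ and $K(\phi)\le2\EW(R)+2\int\rho|\nabla Q|^2$. It remains to arrange that $G_\phi=\int Q^*RQ=1$.

For $N=2$, we adapt the conformal balancing argument of Hersch \cite{Hersch1970}. Identify $SU(2)$ with $S^3\subset\R^4$, and let $y:\R^3\to S^3$ be the inverse stereographic projection. For $p\in\R^4$ with $|p|\le1$, set
\[
Q_p:=p+(1-|p|^2)\frac{y+p}{|y+p|^2}.
\]
If $|p|=1$, then $Q_p=p$ almost everywhere. If $|p|<1$, then $Q_p$ is $y$ followed by a M\"obius transformation of $S^3$. It therefore equals $y((\bx-{\bf a})/\lambda)$ up to an isometry, for some ${\bf a}\in\R^3$ and $\lambda>0$. Hence $|\nabla Q_p|\le C/|\bx-{\bf a}|$, and Hardy's inequality gives $\int\rho|\nabla Q_p|^2\le C\EW(R)$.

Let $R^\circ:=R-\rho/2$. The map $p\mapsto G_\phi-1=\int Q_p^*R^\circ Q_p$ is continuous from the closed ball to the three-dimensional space of traceless Hermitian matrices. On the boundary it equals $p^*(\int R^\circ)p$. This is either zero or a multiple of the Hopf fibration, which is not homotopic to a constant. In both cases the map vanishes somewhere in the closed ball.

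Let now $N\ge3$. As in \cite{Harriman1981}, we use the variable $f(x_1):=N^{-1}\int_{x_1'<x_1}\rho(\bx')\,\rd\bx'\in[0,1]$. We have $Nf'\le\|\sqrt\rho\|_{L^2}\|\nabla\sqrt\rho\|_{L^2}$, so that $\int\rho f'^2\le\EW(R)$. The image of the measure $R\,\rd\bx$ under $f$ is $NA(s)\,\rd s$, with $A(s)\ge0$ and $\tr A(s)=1$. It suffices to find $Q(s)$, with a Lipschitz constant depending only on $N$, such that $N\int_0^1Q^*AQ\,\rd s=1$.

The convex hull of the matrices $P/2$, with $P$ a projection of rank two, is $\{0\le D\le\frac12,\ \tr D=1\}$. Since $N\ge3$, it contains a simplex with $1/N$ in its relative interior. Hence there are $h_0>0$, finitely many $Q_i\in\C^{2\times N}$ with $Q_iQ_i^*=1$, and convex weights $w_i(H)$ that are affine in $H$, such that
\[
\frac{1+H}N=\frac12\sum_iw_i(H)\,Q_i^*Q_i\qquad\text{for all traceless Hermitian $H$ with $\|H\|\le h_0$.}
\]
Let $\sigma_0=1$ and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. Let $q_H$ be a $1$-periodic loop in the connected manifold $\{QQ^*=1\}$ that rests at each $\sigma_aQ_i$ during a time $(1-\theta)w_i(H)/4$, and travels between these points along fixed smooth paths in total time $\theta$. Since $\sum_a\sigma_aA\sigma_a=2\,\tr A$, the choice $Q(s)=q_H(ms)$ with $m$ an integer gives, by Parseval's identity,
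\[
N\int_0^1Q^*AQ\,\rd s=1+H+r(H),\qquad\|r(H)\|\le C_N\theta+C_{N,\theta}\Big(\sum_{j\ne0}j^{-2}|\widehat A(jm)|^2\Big)^{1/2}.
\]
By Bessel's inequality, the average of the last sum over $1\le m\le m_0$ is at most $C/m_0$. We choose $\theta$ and then $m_0$, depending only on $N$, so that $\|r(H)\|\le h_0$ for some $m\le m_0$ and all $H$. As $r$ is continuous and traceless, Brouwer's theorem gives a solution of $H=-r(H)$.

\step{3}{Restoring the density}
Let $u\in\C^{2\times n}$ have rank two, let $R=uu^*$, and let $\dot u$ be a variation of $u$. Let $W$ be a fixed matrix with $n$ rows, and assume that $\kappa^{-1}|\xi|^2\le|\xi W|^2\le\kappa|\xi|^2$ for all $\xi$ in the span of the rows of $u$ and $\dot u$. Let $l$ be the positive definite solution of $lRl=uWW^*u^*$, which is a smooth function of $u$, and set
\[
\phi:=l^{-1}uW,\qquad b:=R^{-1/2}lR^{1/2}.
\]
Then $\phi\phi^*=R$. We claim that
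\begin{equation}\label{pointwise}
\kappa^{-1/2}\le l\le\kappa^{1/2},\qquad\|b-1\|\le\kappa^C-1,\qquad|\dot\phi|\le\kappa^C|\dot u|.
\end{equation}
We have $\kappa^{-1}\le bb^*\le\kappa$, and $l$ has the same eigenvalues as $b$. This gives the first bound. In an eigenbasis of $R$ with the larger eigenvalue first, $b_{ii}=l_{ii}$ and $|b_{12}|\le|l_{12}|$. The last entry is controlled through $(bb^*)_{21}=b_{21}b_{11}+b_{22}\overline{b_{12}}$, and the second bound follows.

For the third one, we use the splitting familiar from the geometry of purifications \cite{Uhlmann1986}. Let $h=h^*$ solve $hR+Rh=\dot R$, and write $\dot u=hu+\xi$ and $\dot\phi=h\phi+Y$. The matrices $\xi u^*$ and $Y\phi^*$ are anti-Hermitian. For the real scalar product $\langle A,A'\rangle={\rm Re}\,\tr A^*A'$, it follows that $\xi\perp h'u$ and $Y\perp h'\phi$ for every Hermitian $h'$. In particular,
\[
|\dot u|^2=|hu|^2+|\xi|^2,\qquad|\dot\phi|^2=|hu|^2+|Y|^2.
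\]
Differentiating $l\phi=uW$ gives $\dot l\phi+lY=\xi W+[h,l]\phi$. Taking the scalar product with $Y$ removes $\dot l$, so that $\kappa^{-1/2}|Y|\le\kappa^{1/2}|\xi|+|[h,l]\phi|$. Finally, $(l-1)R^{1/2}=R^{1/2}(b-1)$ yields $|[h,l]\phi|\le(\|b-1\|+\|l-1\|)|hu|$. This proves \eqref{pointwise}.

Let now $u$ be a frame with $R_u$ nondegenerate, and let $\kappa(\bx)$ be the best constant for the span of the rows of $u(\bx)$ and of its three partial derivatives. If $\kappa$ is finite almost everywhere and the integral below converges, then $\phi$ is a frame and
\begin{equation}\label{energy}
R_\phi=R_u,\qquad K(\phi)\le\int\kappa^C|\nabla u|^2 .
\end{equation}
When $WW^*>0$, this is the chain rule along almost every line parallel to an axis, on which $u$ is absolutely continuous and of rank two. In general, we apply this case to the matrix $(W,\ \theta1_n)$, whose constant is at most $\kappa+\theta^2$, and we let $\theta\to0$.

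\step{4}{Restoring orthonormality}
Let $R\in\cC_N$ be nondegenerate, and let $\fh$ be the real Hilbert space of Hermitian $2\times2$ fields $k$ with norm $\|k\|_\fh^2:=\int|kR^{1/2}|^2$. For a frame $\psi$ with $N$ columns, we set
\[
B_\psi k:=\int\psi^*k\psi .
\]
This operator takes its values in the Hermitian $N\times N$ matrices, endowed with the Hilbert-Schmidt norm. We denote its second largest singular value by $s_2(B_\psi)$. We claim that if $\phi$ has $N$ columns and
\begin{equation}\label{hyp}
R_\phi=R,\qquad\|G_\phi-1\|\le\delta_1,\qquad s_2(B_\phi)^2\le1-g,\qquad\delta_1\le c\,g^2/(\ln N)^2
\end{equation}
for some $0<g\le1$, then
\begin{equation}\label{correction}
\TS(R)\le\big(1+C\delta_1g^{-1}\ln N\big)K(\phi).
\end{equation}
This is a matrix-valued analogue of the Forster transform \cite{Forster2002}. The idea that a spectral gap keeps such a rescaling close to the identity is taken from Kwok, Lau and Ramachandran \cite{Kwok2019}.

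Write $B=B_\phi$ and $G=G_\phi$. The field $k_H:=B^*H$ solves $k_HR+Rk_H=2\phi H\phi^*$. The inverse of $k\mapsto kR+Rk$ is $A\mapsto\int_0^\infty e^{-sR}Ae^{-sR}\rd s$, which preserves positivity. Hence $BB^*$ preserves positivity, $k_1=1$ and $BB^*1=G$. Consider the symmetric operator
\[
\cA H:=\tfrac12(GH+HG)-BB^*H .
\]
We have $\cA1=0$, and $e^{-t\cA}$ preserves positivity by the Trotter formula. It is thus a contraction for the operator norm. By \eqref{hyp}, $\cA$ has at most one eigenvalue below $g-\delta_1\ge g/2$, so that $\cA\ge g/2$ on traceless matrices. For such matrices,
\[
\|\cA^{-1}H\|\le\|H\|\int_0^\infty\min\big(1,\sqrt Ne^{-gt/2}\big)\rd t=\Lambda\|H\|,\qquad\Lambda:=\frac{2+\ln N}g .
\]

For $H$ traceless with $\|H\|\le h:=\Lambda\delta_1\le\frac12$, let $\phi_H=l^{-1}\phi(1+H)$ be given by Step 3 with $W=1+H$. Then $R_{\phi_H}=R$ and $K(\phi_H)\le(1+Ch)K(\phi)$. With $a:=l-1$, the equation for $l$ reads
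\[
(a-k_H)R+R(a-k_H)=\phi H^2\phi^*-R^{1/2}(b-1)(b-1)^*R^{1/2}.
\]
By \eqref{pointwise}, the right-hand side lies between $-Ch^2R$ and $Ch^2R$. Therefore $\|a-k_H\|\le Ch^2$ and $\|l^{-2}-1+2k_H\|\le Ch^2$ at every point, and
\[
G_{\phi_H}=G+2\cA H+r(H),\qquad\|r(H)\|\le Ch^2.
\]
The remainder $r$ is continuous. It is traceless, as is $G-1$, because both Gram matrices have trace $N$. By the last condition in \eqref{hyp}, $H\mapsto-\frac12\cA^{-1}(G-1+r(H))$ maps the ball $\|H\|\le h$ into itself. At a fixed point, $G_{\phi_H}=1$, which proves \eqref{correction}.

\step{5}{Sharing the occupation numbers among $N$ orbitals}
In Steps 5 to 8, $N$ is larger than a universal constant and
\[
\eps:=N^{-1/7}(\ln N)^2,\qquad\delta:=N^{-2/7}\ln N,\qquad L:=\lceil N^{4/7}\rceil .
\]
We are given a frame $u$ with finitely many columns such that $R:=R_u\in\cC_N$ is nondegenerate and $G:=G_u={\rm diag}(n_k)$ with $0\le n_k\le1-\eps$. Our goal is to prove that
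\begin{equation}\label{goal}
\TS(R)\le(1+\eps)K(u).
\end{equation}

We first sort the columns of $u$ into groups. Those with $n_k\le\delta^2$ form the \emph{tail}. If they all vanish, we discard them. Otherwise, we append $N+1$ zero columns to the tail. The other columns are grouped according to the interval $(\delta^2(1+\delta)^i,\delta^2(1+\delta)^{i+1}]$ that contains $n_k$. This makes $J\le CN^{2/7}$ nonempty groups. The size of the group $j$ is denoted by $r_j$, its block of $G$ by $G_j$, and its mass by $\mu_j:=\tr G_j$. A group is \emph{heavy} if $\mu_j>L/2$, and \emph{light} if $\mu_j\le L/2$ and $r_j>L$. Each remaining group is split into \emph{singletons}, which count as groups from now on.

We construct diagonal $N\times N$ matrices $D_j\ge0$ with $\sum_jD_j=1$ and $\tr D_j=\mu_j$, of rank one for singletons, such that for heavy and light groups
\begin{equation}\label{D}
\rank D_j<r_j,\qquad\frac{\|D_j\|}{\mu_j}\le\min\Big(\frac2L,\frac2{\rank D_j}\Big),
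\end{equation}
and such that, for real numbers $t_j$,
\begin{equation}\label{Dgap}
\sum_{j\ \rm heavy}\mu_jt_j=0\quad\Longrightarrow\quad\Big|\sum_jt_jD_j\Big|^2\le\Big(1-\frac\eps{64}\Big)\sum_j\mu_jt_j^2 .
\end{equation}

Each singleton receives one private index $i\in\{1,\dots,N\}$, where its matrix has the entry $d_i:=\mu_j$. Each light group receives $L$ private indices, where its matrix has the entries $d_i:=\mu_j/L$. These matrices vanish elsewhere, and we put $d_i:=0$ if $i$ is not private. Then $d_i\le1-\eps$. There are at most $JL\le\eps N/8$ private indices. We spread them evenly, so that any $m$ consecutive indices contain at most $1+\eps m/8$ of them.

The total mass of the heavy groups is $N':=\sum_i(1-d_i)$. Divide $[0,N']$ into $N$ consecutive cells of lengths $1-d_i$. An interval of length $\ell$ then overlaps at most $4+\ell/(1-\eps/8)$ cells. Divide $[0,N']$ in a second way, into intervals $I_j$ and $I_{jj'}$ indexed by heavy groups, of lengths $(1-\eps/4)\mu_j$ and $\eps\mu_j\mu_{j'}/(4N')$. For heavy $j$, set
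\[
w_j:={\bf 1}_{I_j}+\frac12\sum_{j'}\big({\bf 1}_{I_{jj'}}+{\bf 1}_{I_{j'j}}\big),\qquad(D_j)_{ii}:=\int_{{\rm cell}\ i}w_j .
\]
Since $\sum_jw_j=1$ and $\int w_j=\mu_j$, the sum and the traces are as required. The support of $w_j$ consists of at most $2J+1$ intervals, of total length at most $(1+\eps/4)\mu_j$. As $J\ll\eps L$, we get
\[
\rank D_j\le(1+\eps/2)\mu_j+8J+4<(1+\eps)\mu_j\le r_j ,
\]
and \eqref{D} follows.

To prove \eqref{Dgap}, let $\tau:=\sum_{\rm heavy}t_jw_j$. The constraint gives $\int\tau^2=(1-\eps/8)\sum_{\rm heavy}\mu_jt_j^2$. Let $\tau_i$ be the mean of $\tau$ on the cell $i$, and let $s_i$ be the number $t_j$ of the owner of $i$ (zero if there is none). The $i$-th entry of $\sum_jt_jD_j$ is $d_is_i+(1-d_i)\tau_i$. Using $1-d_i\ge\eps/32$ and $(s_i-\tau_i)^2\ge s_i^2/2-\tau_i^2$, we bound its square by
\[
d_is_i^2+(1-d_i)\tau_i^2-d_i(1-d_i)(s_i-\tau_i)^2\le\Big(1-\frac\eps{64}\Big)d_is_i^2+(1-d_i)\tau_i^2+\frac\eps{32}\tau_i^2 .
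\]
Now $\sum_id_is_i^2$ is the sum of $\mu_jt_j^2$ over the groups that are not heavy, and $\sum_i(1-d_i)\tau_i^2\le\int\tau^2$. Moreover $\sum_i\tau_i^2\le\sum_{\rm heavy}(\rank D_j)t_j^2\le2\sum_{\rm heavy}\mu_jt_j^2$. Summing over $i$ gives \eqref{Dgap}.

\step{6}{A random compression}
Choose $r_j\times N$ matrices $\Omega_j$ with $\Omega_j^*\Omega_j=D_j$, and independent Haar distributed $U_j\in SU(r_j)$ (so $U_j=1$ for singletons). Let $W$ be obtained by stacking the blocks
\[
W_j:=\sqrt{r_j/\mu_j}\;U_j\Omega_j,
\]
and set $X:=WW^*$ and $\psi:=uW$. Distinct singletons have distinct private indices, so that $\E X=1$. Also, $\E\,W_j^*AW_j=\mu_j^{-1}(\tr A)D_j$ for every $r_j\times r_j$ matrix $A$.

We regard $(\sqrt{r_j}\,U_j)_j$ as a uniform point of a compact submanifold of a Euclidean space. Its Ricci curvature equals $1/2$. We denote by $\partial_a$ the derivatives along an orthonormal basis of the tangent space, and we use two concentration inequalities. A real $\lambda$-Lipschitz function $f$ satisfies $\P(|f-\E f|>t)\le2e^{-t^2/(4\lambda^2)}$ \cite{Ledoux2001}. A smooth function $\Phi$ with values in the Hermitian matrices of any size satisfies, for even $q$ \cite[Theorem 1.1]{Huang2021},
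\begin{equation}\label{HT}
\E\,\Tr(\Phi-\E\Phi)^q\le(2q-2)^{q/2}\;\E\,\Tr\cV^{q/2},\qquad\cV:=\sum_a(\partial_a\Phi)^2 .
\end{equation}

Along the $j$-th factor, $\partial_aW_j=r_j^{-1/2}E_aW_j$, where $(E_a)$ is an orthonormal basis of $\mathfrak{su}(r_j)$. For all matrices $A,A'$ of suitable sizes, $\sum_a|AE_aA'|^2\le|A|^2|A'|^2$. Together with \eqref{D}, this yields
\begin{equation}\label{grad}
\sum_a|A(\partial_aW_j)A'|^2\le\frac{\|D_j\|}{\mu_j}|A|^2|A'|^2,\qquad\sum_a|A(\partial_aW)A'|^2\le\frac2L|A|^2|A'|^2 .
\end{equation}
For a unit row vector $\xi$, the function $|\xi W|$ is thus $\sqrt{2/L}$-Lipschitz, with mean square one. Recall that $L\delta^2\ge(\ln N)^2$. By polarization, every fixed matrix $V$ with at most eight orthonormal rows satisfies
\begin{equation}\label{noise}
\P\big(\|VXV^*-1\|>\delta/4\big)\le Ce^{-c(\ln N)^2},\qquad\E\|VW\|^p\le C_p\quad\text{for all }p\ge1.
\end{equation}

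We turn to $G_\psi=\sum_jW_j^*G_jW_j$. Outside the tail, $(1-\delta)D_j\le W_j^*G_jW_j\le(1+\delta)D_j$ by the choice of the groups. For the tail, let $d:=\rank D_j$ and let $\zeta$ be a unit vector in the range of $D_j$. The function $|G_j^{1/2}W_j\zeta|$ has mean square $\zeta^*D_j\zeta\le1$, and it is $\delta\sqrt{2/d}$-Lipschitz by \eqref{D} and \eqref{grad}. For $s\ge3$, its square therefore differs from $\zeta^*D_j\zeta$ by at most $C(s\delta+s^2\delta^2)$, except with probability $2e^{-s^2d}$. A union bound over a $\frac14$-net of $9^{2d}$ vectors $\zeta$ gives
\begin{equation}\label{gram}
\E\|G_\psi-1\|^p\le C_p\delta^p\quad\text{for all }p\ge1 .
\end{equation}

\step{7}{With probability at least $9/10$, $s_2(B_\psi)^2\le1-\eps/80$}
Write $B=B_\psi$ and $\Phi:=B^*B$. With $\hat k:=\int u^*ku$, we have $Bk=W^*\hat kW$ and $\langle k',\Phi k\rangle_\fh=\tr(\hat k'X\hat kX)$. In particular, $\Phi$ acts in a fixed finite-dimensional subspace of $\fh$.

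We start with the mean of $\Phi$. The law of $X$ does not change if the blocks $W_j$ are multiplied by independent uniform phases. For heavy and light groups, this holds because $\rank\Omega_j<r_j$. The phase of a singleton can be cancelled by multiplying $W$ on the right by a diagonal unitary matrix. This leaves $X$ unchanged, and it is absorbed by the other $U_j$ because the $D_j$ are diagonal.

Let $\hat k_{jj'}$ be the blocks of $\hat k$, let $t_j:=\mu_j^{-1}\tr\hat k_{jj}$, and let $\hat k^\circ$ be obtained by replacing each diagonal block of $\hat k$ with its traceless part. Averaging over the phases and using independence, we get
\[
\E|Bk|^2=\sum_{j\ne j'}|\hat k_{jj'}|^2+\sum_j\E|W_j^*\hat k^\circ_{jj}W_j|^2+\Big|\sum_jt_jD_j\Big|^2\le|\hat k^\circ|^2+\Big|\sum_jt_jD_j\Big|^2 .
\]
To justify the inequality, note that $\E|W_j^*AW_j|^2=\beta_j|A|^2$ for traceless Hermitian $A$, by Schur's lemma. Let $X_j:=W_jW_j^*$, whose trace is $r_j$. Summing over an orthonormal basis gives $(r_j^2-1)\beta_j=r_j^2-r_j^{-1}\tr X_j^2\le r_j^2-1$, so that $\beta_j\le1$.

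Let $t$ be the diagonal matrix equal to $t_j$ on the group $j$, and let $S:=\sum_j\mu_jt_j^2$. Then $\|ku-ut\|_{L^2}^2=\|k\|_\fh^2-S$. Since $\hat k-Gt=\int u^*(ku-ut)$, \eqref{CS} gives
\[
|\hat k-Gt|^2\le(1-\eps)\big(\|k\|_\fh^2-S\big).
\]
The traceless part of each $G_j$, tail included, has squared norm at most $\delta^2\mu_j$. Hence $|\hat k^\circ|\le|\hat k-Gt|+\delta\sqrt S$. With \eqref{Dgap}, we obtain
\begin{equation}\label{mean}
\langle k,(\E\Phi)k\rangle_\fh\le\Big(1-\frac\eps{64}+3\delta\Big)\|k\|_\fh^2\qquad\text{on the hyperplane }\sum_{j\ \rm heavy}\tr\hat k_{jj}=0 .
\end{equation}

We now estimate the fluctuations of $\Phi$. The matrix $V(\bx):=R^{-1/2}u$ has two orthonormal rows. Set
\[
v(\bx):=\|V(\bx)W\|,\qquad\Theta:=1+\|G_\psi\|+\int_{\{v>2\}}v^4\rho .
\]
By \eqref{noise}, \eqref{gram} and Minkowski's inequality, $\E\Theta^p\le C_p$ for all $p$. We have $|\psi|\le v\sqrt\rho$ and $|k\psi|\le v|kR^{1/2}|$. Using \eqref{CS} on $\{v\le2\}$ and the Cauchy-Schwarz inequality on $\{v>2\}$, we find
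\[
\|B\|\le3\sqrt\Theta,\qquad\Big\|\int v^2\psi^*\psi\Big\|\le4\Theta .
\]
Also $|\hat kW|=|\int\psi^*ku|\le\sqrt\Theta\,\|k\|_\fh$ by \eqref{CS}. From $\langle k',\partial_a\Phi\,k\rangle_\fh=2\,{\rm Re}\int\tr\big(k'R^{1/2}\,V(\partial_aX)\hat kW\psi^*\big)$, we deduce
\[
\|\partial_a\Phi\,k\|_\fh^2\le8\int|V(\partial_aW)(Bk)\psi^*|^2+8\int|VW(\partial_aW)^*\hat kW\psi^*|^2 .
\]
Summing over $a$ with \eqref{grad}, we get
\[
\langle k,\cV k\rangle_\fh\le\frac CL\int\Big(|(Bk)\psi^*|^2+v^2|\hat kW\psi^*|^2\Big)\le\frac{C\Theta^2}L\|k\|_\fh^2 .
\]
Next, $\partial_aB$ is an integral operator whose squared Hilbert-Schmidt norm is at most $C\int v^2|\partial_a\psi|^2$, and $\sum_a|\partial_a\psi|^2\le2N\rho/L$ by \eqref{grad}. Therefore
\[
\Tr\cV\le C\|B\|^2N\int v^2\rho\le C\Theta^2N^2 .
\]
Taking $q=20$ in \eqref{HT} and using $\Tr\cV^{10}\le\|\cV\|^9\,\Tr\cV$, we obtain
\[
\E\|\Phi-\E\Phi\|^{20}\le CN^2L^{-9}\le CN^{-22/7}\ll\eps^{20}.
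\]
Hence $\|\Phi-\E\Phi\|\le\eps/1000$ with probability at least $9/10$. We conclude with \eqref{mean} and the min-max principle.

\step{8}{Proof of \eqref{goal}}
Step 3 requires some control at the rare points where $uW$ is nearly singular. For this reason we replace $W$ by $W':=W+N^{-3}Z$, where $Z$ has independent standard complex Gaussian entries. Let $\kappa(\bx)$ be the constant of Step 3 for $u$ and $W'$, and let
\[
\cG:=\big\{\bx,\quad\kappa(\bx)\le1+\delta,\quad\|V(\bx)(W'-W)\|\le\delta\big\}.
\]
Fix $\bx$, and let $V'$ be a matrix whose rows are an orthonormal basis of the span of the rows of $u(\bx)$ and of its derivatives. It has at most eight rows, and $V'Z$ is a standard Gaussian matrix. By \eqref{noise}, $\P(\bx\notin\cG)\le C_pN^{-p}$ for all $p$.

Moreover, $\E\,\kappa(\bx)^p\le C_pN^{6p}$ if $N>p+7$. Indeed, $\|(V'W'W'^*V'^*)^{-1}\|$ is at most the sum of the inverse squared distances from each row of $V'W'$ to the span of the others. Conditionally on $W$ and on the other rows, such a distance is $N^{-3}$ times the norm of a shifted standard Gaussian vector in complex dimension at least $N-7$.

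Let $C_0\ge1$ be the exponent in \eqref{energy}. By the Cauchy-Schwarz and Markov inequalities, with probability at least $9/10$,
\begin{equation}\label{bad}
\int_{\R^3\setminus\cG}\big(\kappa^{C_0}+v^4\big)\Big(\rho+\frac{|\nabla u|^2}{K(u)}\Big)\le\delta^2,\qquad\|uW'-\psi\|_{L^2}\le\delta .
\end{equation}
In view of \eqref{gram} and Step 7, we can fix $W$ and $Z$ such that \eqref{bad} holds, $\|G_\psi-1\|\le C\delta$ and $s_2(B_\psi)^2\le1-\eps/80$. Let $\phi:=l^{-1}uW'$ be given by Step 3. By \eqref{energy} and \eqref{bad},
\[
R_\phi=R,\qquad K(\phi)\le(1+C\delta)K(u).
\]

It remains to compare $\phi$ with $\psi$. On $\cG$, we write $\phi-\psi=(l^{-1}-1)uW'+(uW'-\psi)$, where $\|l^{-1}-1\|\le\delta$. Outside $\cG$, we use $|\phi-\psi|\le(1+v)\sqrt\rho$ and \eqref{bad}. This gives $\|G_{\phi-\psi}\|\le C\delta^2$, hence $\|G_\phi-1\|\le C\delta$. Then
\[
B_\phi k-B_\psi k=\int(\phi-\psi)^*k\phi+\int\psi^*k(\phi-\psi).
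\]
The first term has norm at most $C\delta\|k\|_\fh$ by \eqref{CS}. In the second one, $\phi-\psi=R^{1/2}(b^{-1}VW'-VW)$. On $\cG$, the last factor has norm at most $C\delta$ by \eqref{pointwise}, and \eqref{CS} applies again. Outside $\cG$, the integrand is bounded by $v(1+v)\sqrt\rho\,|kR^{1/2}|$, and we use \eqref{bad}. Altogether $\|B_\phi-B_\psi\|\le C\delta$.

Since $\delta(\ln N)^2/\eps^2=1/\ln N$, the conditions \eqref{hyp} hold with $\delta_1=C\delta$ and $g=\eps/100$. By \eqref{correction}, $\TS(R)\le(1+CN^{-1/7})K(u)$, which implies \eqref{goal}.

\step{9}{Conclusion}
For $N$ below any fixed threshold, \eqref{main} follows from Step 2 and \eqref{lower}. Let $N$ be large and $R\in\cC_N$. Take $0\le\gamma\le1$ with $R_\gamma=R$ and $\Tr(-\Delta\gamma)\le(1+\eps)T(R)$, and take $\gamma'$ as in \eqref{slack}. The operator $\gamma_1:=(1-4\eps)\gamma+4\eps\gamma'$ has density $R$, satisfies $\gamma_1\le1-2\eps$, and has kinetic energy at most $(1+C\eps)T(R)$.

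Let $\gamma_0$ be a projection of rank $N$ and finite kinetic energy whose range contains a Gaussian with spin up and a Gaussian with spin down. Let $\gamma_{1,m}$ be the truncation of $\gamma_1$ to its first $m$ eigenvectors, and set
\[
\gamma^{(m)}:=(1-1/m)\,\gamma_{1,m}+s_m\gamma_0 ,
\]
where $s_m>0$ is chosen so that the trace is $N$. Then $s_m\to0$, the densities $R^{(m)}$ of $\gamma^{(m)}$ are nondegenerate and converge to $R$ in $L^1$, and $\Tr(-\Delta\gamma^{(m)})\to\Tr(-\Delta\gamma_1)$. For large $m$, we have $\gamma^{(m)}\le1-\eps$. Applying \eqref{goal} to the frame of eigenvectors of $\gamma^{(m)}$, multiplied by the square roots of the eigenvalues, we obtain orthonormal frames $\phi^{(m)}$ with densities $R^{(m)}$ and $\limsup K(\phi^{(m)})\le(1+C\eps)T(R)$.

These frames are bounded in $H^1$ and their densities converge in $L^1$. A subsequence therefore converges strongly in $L^2$ and weakly in $H^1$. The limit is orthonormal, has density $R$, and has kinetic energy at most $(1+C\eps)T(R)$. This proves \eqref{main}.

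To prove \eqref{TFW}, we bound the relative error in \eqref{main} by $e_N:=CN^{-2/15}$, and we use \eqref{upper} with $\omega=\eta/3$:
\[
\TS(R)\le(1+e_N)(1+\eta/3)\ETF(R)+C\eta^{-2}\EW(R).
\]
If $e_N\le\eta/3$, we are done. Otherwise $N\le C\eta^{-15/2}$. The Gagliardo-Nirenberg inequality gives $\ETF(R)\le CN^{2/3}\EW(R)$, so that $e_N\ETF(R)\le CN^{8/15}\EW(R)\le C\eta^{-4}\EW(R)$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary 1]
~\\
\indent We have $F^{\rm mixed}\le F^{\rm pure}\le F^{\rm Slater}$. By the Lieb-Oxford inequality \cite{Lieb1981}, the Coulomb energy of any mixed state is at least $E_{\rm H}(\rho)-C\int\rho^{4/3}$, which gives the lower bound. The exchange energy of a Slater determinant is nonpositive, so that $F^{\rm Slater}(R)\le\frac12\TS(R)+E_{\rm H}(\rho)$. The upper bound then follows from \eqref{main}.
\end{proof}

\end{document}
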